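# A short proof of reconstruction for Lipschitz conductivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every Lipschitz conductivity on a Lipschitz domain in $\mathbb R^n$, $n\ge3$, can be reconstructed from its Dirichlet-to-Neumann map. The hypotheses and the averaged Fourier formula are those of Caro, García-Ferrero and Rogers. We change one thing: the boundary voltages are found by linear least squares, not from Faddeev's integral equation. A change is necessary. We construct a Lipschitz conductivity for which that equation is singular at arbitrarily large frequencies and the original integrand is not integrable.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded Lipschitz domain. Let $\sigma$ be Lipschitz and bounded below by a positive constant, with Dirichlet-to-Neumann map $\Lambda_\sigma$. All pairings are bilinear.

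Put $a=\frac12\nabla\log\sigma$ in $\Omega$ and $a=0$ outside. The potential $q=\operatorname{div}a+|a|^2\in H^{-1}(\mathbb R^n)$ acts by
$$\langle qv,\psi\rangle=\int_\Omega |a|^2v\psi-a\cdot\nabla(v\psi).\tag{1}$$

Brown [1] recovers $\sigma|_{\partial\Omega}$ from $\Lambda_\sigma$. So, as in [2], the following are known from the data:
$$\Lambda=\sigma^{-1/2}\Lambda_\sigma\sigma^{-1/2},\qquad BI(\phi,\psi)=\langle(\Lambda-\Lambda_1)\phi,\psi\rangle .$$

Call $\rho\in\mathbb C^n$ *null* if $\rho\cdot\rho=0$, and write $\tau=|\operatorname{Re}\rho|=|\operatorname{Im}\rho|$ and $e_\rho=e^{\rho\cdot x}$. Given $\xi\in\mathbb R^n$, take a plane $\Pi\perp\xi$ with unit circle $S^1$. For $\theta\in S^1$, choose $\vartheta\in S^1$ orthogonal to $\theta$, measurably in $\theta$, and put
$$\rho=\tau\theta+i\Big(-\tfrac{\xi}{2}+\big(\tau^2-\tfrac{|\xi|^2}4\big)^{1/2}\vartheta\Big),\qquad \rho'=-\rho-i\xi .\tag{2}$$
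Both vectors are null. The aim is to compute from $\Lambda_\sigma$ voltages $\phi_\rho$ such that
$$\widehat q(\xi)=\lim_{T\to\infty}\frac1{2\pi T}\int_T^{2T}\!\!\int_{S^1}BI(\phi_\rho,e_{\rho'})\,d\theta\,d\tau .\tag{3}$$

### Previous results

Sylvester and Uhlmann [18] proved uniqueness for smooth conductivities. Nachman [13] and Novikov [14] gave reconstruction for conductivities with two derivatives. Haberman and Tataru [8] proved uniqueness for $C^1$ conductivities and for small $\|a\|_\infty$, and García and Zhang [5] gave reconstruction in those classes. Caro and Rogers [3] proved uniqueness for all Lipschitz conductivities. For uniqueness in larger classes, see [4, 7, 12].

The only reconstruction theorem I know for all Lipschitz conductivities is due to Caro, García-Ferrero and Rogers [2], quoted here from its arXiv version. Let $G$ be Faddeev's fundamental solution, and let $\Gamma\phi$ be the exterior trace of $x\mapsto BI(\phi,G(x-\cdot))$. Their Theorem 3.1 asserts, for all large null $\rho$, that

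- (i) $\Gamma$ is compact on $H^{1/2}(\partial\Omega)$;
- (ii), (iii) $I-\Gamma$ is injective, and hence invertible;
- (iv) the solution of $v=e_\rho+G*(qv)$ has trace $(I-\Gamma)^{-1}e_\rho$.

Their Theorem 3.2 asserts (3) with $\phi_\rho=(I-\Gamma)^{-1}e_\rho$.

### What is new

Write $\|\cdot\|$ for the $L^2$ norm, and include the factor $(2\pi)^{-n}$ in $dk$. For $\tau\ge1$, equip $H^{\pm1}(\mathbb R^n)$ with the mutually dual norms
$$\|u\|_\pm^2=\int W^{\pm1}|\widehat u|^2\,dk,\qquad W(k)=\tau+|k|^2/\tau .$$
Thus $\|u\|_+^2=\tau\|u\|^2+\tau^{-1}\|\nabla u\|^2$.

Fix a ball $B=B(0,R)\supset\overline\Omega$. Let $\mathcal H$ be the space of $h\in H^1(\mathbb R^n\setminus\overline\Omega)$ that vanish outside $B$. For $h\in\mathcal H$ put $v=e_\rho(1+h)$, and define the *residual* by
$$\langle r_\rho(h),\psi\rangle=-\int_{\mathbb R^n\setminus\overline\Omega}\nabla v\cdot\nabla(e_{-\rho}\psi)-\langle\Lambda v,e_{-\rho}\psi\rangle,\qquad\psi\in C_c^\infty(\mathbb R^n).$$
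The last pairing involves only traces on $\partial\Omega$. The residual is affine in $h$ and is computed from the data.

**Theorem 1.** *There is $\tau_0$, depending only on $R$ and $\|a\|_\infty$, such that for every null $\rho$ with $\tau\ge\tau_0$, the quadratic functional $\|r_\rho(h)\|_-^2$ is coercive on $\mathcal H$ and has a unique minimiser $h_\rho$. With*
$$\phi_\rho=e_\rho(1+h_\rho)|_{\partial\Omega},$$
*formula (3) holds for every $\xi$ and $\Pi$. Finally, $\sigma^{1/2}$ is the unique $H^1(\Omega)$ solution of $\Delta v=qv$ with trace $\sigma^{1/2}|_{\partial\Omega}$.*

As in [2], there is no smallness assumption, no extension of $\sigma$, and no use of its normal derivative.

Section 2 is the whole proof. It uses one integration by parts, one planar integral and the Hahn–Banach theorem. It dispenses with the Bourgain-type spaces of [2], their localisation lemma, the two-parameter norms and their duals, the bilinear frequency decomposition, Faddeev's kernel, the Neumann series and the Fredholm alternative. No estimate is imported from [2], [3] or [8].

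Theorem 1 is not the literal statement of [2], because $\phi_\rho$ is chosen differently. The literal statement is false.

**Theorem 2.** *Let $n\ge3$ and $\Omega=B(0,3)$. There are a positive Lipschitz conductivity on $\overline\Omega$, numbers $\tau_j\to\infty$ and a plane $\Pi$ such that:*

*(a) $I-\Gamma$ is not injective for any null $\rho$ with $\operatorname{Re}\rho=\tau_j\mathbf e_1$;*

*(b) for $\xi=0$ and $\phi_\rho=(I-\Gamma)^{-1}e_\rho$, the integrand in (3) is not Lebesgue integrable whenever $T<\tau_j<2T$.*

Section 3 proves the parts of [2, Theorem 3.1] that survive and locates the error. Section 4 proves Theorem 2. Neither section is needed for Theorem 1.

**Sources of ideas.** Averaging in $\rho$ and the weight $\tau+|m_\rho|$ below come from [8]. Convexified Carleman weights are used in [9, 3], and estimates like Lemma 3 appear in [16, 10]. The factorisation in its proof is classical; compare [12, Lemma 2.1]. Minimising a residual is in the spirit of quasi-reversibility [11]. Solutions concentrated near two-planes, as in Section 4, appear in [6].

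## 2. Proof of Theorem 1

Write $\Delta_\rho=e_{-\rho}\Delta e_\rho$. Its symbol is
$$m_\rho(k)=(\rho+ik)\cdot(\rho+ik)=-|k|^2+2i\rho\cdot k.$$
Constants $C$ are independent of $\rho$.

Since $|m_\rho(k)|\ge|k|^2/2$ for $|k|\ge4\tau$, we have
$$2|k|\le W\le17(\tau+|m_\rho|).\tag{4}$$
By (1) and Cauchy–Schwarz,
$$\|qu\|_-\le C_a\|u\|_+,\qquad C_a=\|a\|_\infty+\|a\|_\infty^2.\tag{5}$$

### 2.1 Identities

Since $\sigma^{1/2}\nabla(\sigma^{-1/2}v)=\nabla v-av$, for $v,\psi\in H^1(\Omega)$ we have
$$\int_\Omega\nabla v\cdot\nabla\psi+\langle qv,\psi\rangle=\int_\Omega\sigma\nabla(\sigma^{-1/2}v)\cdot\nabla(\sigma^{-1/2}\psi).\tag{6}$$
So $\Delta v=qv$ has a unique solution $P_q\phi\in H^1(\Omega)$ with trace $\phi$, and $\sigma^{1/2}$ is a solution. This proves the last assertion of the theorem.

For $v=P_q\phi$, both sides of (6) equal $\langle\Lambda\phi,\psi\rangle$. If $\psi$ is harmonic, then $\int_\Omega\nabla v\cdot\nabla\psi=\langle\Lambda_1\phi,\psi\rangle$, so
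$$BI(\phi,\psi)=\langle qP_q\phi,\psi\rangle .\tag{7}$$

Extend $h\in\mathcal H$ to $w_h\in H_0^1(B)$ by requiring $e_\rho(1+w_h)$ to solve $\Delta v=qv$ in $\Omega$. Then (6) gives
$$r_\rho(h)=(\Delta_\rho-q)(1+w_h)\quad\text{in }\mathbb R^n.\tag{8}$$
Every $w\in H^1_0(B)$ with $(\Delta_\rho-q)(1+w)=0$ in $\Omega$ is of the form $w_h$.

### 2.2 Two lemmas

**Lemma 3.** *There are $\tau_0$ and $C$, depending only on $R$ and $\|a\|_\infty$, such that for null $\rho$ with $\tau\ge\tau_0$,*
$$\|u\|_+\le C\|(\Delta_\rho-q)u\|_-,\qquad u\in H^1_0(B).\tag{9}$$
*Moreover, for each $f\in H^{-1}(\mathbb R^n)$ there is $z\in H^1(\mathbb R^n)$ with $(\Delta_\rho-q)z=f$ in $B$ and $\|z\|_+\le C\|f\|_-$.*

*Proof.* By density, take $u\in C_c^\infty(B)$. Put $t=x\cdot\operatorname{Re}\rho/\tau$, and let $D=(-\Delta')^{1/2}$ act in the other $n-1$ variables. Set
$$\lambda^{1/2}=10(C_a+1),\qquad\tau_0=\lambda(1+2R),\qquad\varphi=\tau t-\lambda t^2/2.$$
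Then
$$e^{-\varphi}\Delta e^{\varphi}u=(\partial_t+\varphi'+D)g,\qquad g=(\partial_t+\varphi'-D)u.$$

Integration by parts in $t$, using $\varphi''=-\lambda$, gives
$$\|g\|^2=\|\partial_tu\|^2+\|(\varphi'-D)u\|^2+\lambda\|u\|^2 .$$
As $|\varphi'|\le2\tau$ on $B$, it follows that
$$\tau^{1/2}\|u\|_+\le\tau\|u\|+\|\partial_tu\|+\|Du\|\le3\tau\|u\|+2\|g\|\le5\tau\lambda^{-1/2}\|g\|.$$

The symbol of $\partial_t+\tau+D$ has modulus at least $(\tau W)^{1/2}$, and $g$ is supported in $|t|\le R$. Hence
$$\|e^{-\varphi}\Delta e^\varphi u\|_-\ge\tau^{1/2}\|g\|-\tau^{-1/2}\lambda R\|g\|\ge\tfrac12\tau^{1/2}\|g\|\ge(C_a+1)\|u\|_+ .$$
By (5), $\|u\|_+\le\|(e^{-\varphi}\Delta e^\varphi-q)u\|_-$.

Apply this to $\mu u$, where $\mu=e^{-\varphi}e_\rho=\exp(i\operatorname{Im}\rho\cdot x+\lambda t^2/2)$. On $2B$ we have $|\mu^{\pm1}|+\tau^{-1}|\nabla\mu^{\pm1}|\le C$. So multiplication by $\mu^{\pm1}$, cut off outside a neighbourhood of $\overline B$, is uniformly bounded for $\|\cdot\|_+$, and by duality for $\|\cdot\|_-$. This gives (9).

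By (9) for $-\rho$, the functional $(\Delta_{-\rho}-q)u\mapsto\langle f,u\rangle$, $u\in C_c^\infty(B)$, has norm at most $C\|f\|_-$ with respect to $\|\cdot\|_-$. By Hahn–Banach it is represented by the required $z$. ∎

Define
$$\varepsilon(\rho)^2=\int\frac{|\widehat q(k)|^2}{\tau+|m_\rho(k)|}\,dk,$$
and let $\mathbb E_T$ denote the average in (3).

**Lemma 4.** *For the vectors (2), $\mathbb E_T[\varepsilon(\rho)^2+\varepsilon(\rho')^2]\to0$ as $T\to\infty$.*

*Proof.* Let $\zeta=\tau(\theta+i\vartheta)$. Then $|\rho-\zeta|\le|\xi|$, so (4) gives $|m_\zeta|\le(1+17|\xi|)(\tau+|m_\rho|)$.

Identify $\Pi$ with $\mathbb C$. Let $p=\tau\theta$, and let $\kappa$ be the projection of $k\neq0$ onto $\Pi$. Then $|m_\zeta(k)|=\big||k|^2\pm2ip\bar\kappa\big|$, where the sign depends on the orientation of $(\theta,\vartheta)$. If $\kappa=0$, this equals $|k|^2$. Otherwise, with $p_0=|k|^2/(2i\bar\kappa)$,
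$$\frac{|k|^2}{|m_\zeta(k)|}=\frac{|p_0|}{|p\pm p_0|}\le1+\frac{2T}{|p+p_0|}+\frac{2T}{|p-p_0|}.$$
The averaging measure is at most $(2\pi T^2)^{-1}$ times area measure on $|p|\le2T$, and $\int_{|p|\le2T}|p\pm p_0|^{-1}\le4\pi T$. So the right side has average at most $9$. Therefore
$$\mathbb E_T\frac1{\tau+|m_\rho(k)|}\le\min\Big(\frac1T,\frac{C_\xi}{|k|^2}\Big).$$
The same holds for $\rho'$, using $-\zeta$. Since $q\in H^{-1}$, dominated convergence finishes the proof. ∎

### 2.3 Conclusion

Write $m=m_\rho$ and $\varepsilon=\varepsilon(\rho)$.

**The minimiser exists.** By (8) and (9),
$$\|w_h-w_{h'}\|_+\le C\|r_\rho(h)-r_\rho(h')\|_-.\tag{10}$$
So the linear part of $r_\rho$ is bounded below. The normal equations are therefore coercive, and have a unique solution $h_\rho$, continuous in $\rho$.

**There is a good competitor.** Define $\widehat{z_0}=\mathbf 1_{|m|>\tau}\,\widehat q/m$. By (4) and $W\ge\tau$,
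$$\|z_0\|_++\|\Delta_\rho z_0-q\|_-\le C\varepsilon.$$
With (5), this gives $\|(\Delta_\rho-q)(1+z_0)\|_-\le C\varepsilon$. Correcting $z_0$ by Lemma 3, we obtain $z$ with
$$(\Delta_\rho-q)(1+z)=0\ \text{ in }B,\qquad\|z\|_+\le C\varepsilon.$$
Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $\overline\Omega$. Then $\chi z=w_{h_*}$ for some $h_*\in\mathcal H$, and
$$r_\rho(h_*)=2\nabla\chi\cdot\nabla z+(\Delta_\rho\chi)z.$$
Since $\|\cdot\|_-\le\tau^{-1/2}\|\cdot\|$, we get $\|r_\rho(h_*)\|_-\le C\|z\|_+\le C\varepsilon$.

**The minimiser is as good.** Put $w=w_{h_\rho}$ and $r=r_\rho(h_\rho)$. Minimality gives $\|r\|_-\le C\varepsilon$. Then (10), with $h'=h_*$, gives $\|w\|_+\le C\varepsilon$. By (8) and (5),
$$\Delta_\rho w=q+g,\qquad g=qw+r,\qquad\|g\|_-\le C\varepsilon .$$
Hence
$$(\tau+|m|)^{1/2}|\widehat w|\le\tau^{1/2}|\widehat w|+\frac{|\widehat q|+|\widehat g|}{(\tau+|m|)^{1/2}},$$
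and by (4) the right side has $L^2$ norm at most $C\varepsilon$.

**The formula.** Since $\rho+\rho'=-i\xi$, we have $m_\rho(k)=m_{\rho'}(\xi-k)$. By (7) and Cauchy–Schwarz,
$$\big|BI(\phi_\rho,e_{\rho'})-\widehat q(\xi)\big|=\Big|\int\widehat q(\xi-k)\,\widehat w(k)\,dk\Big|\le C\varepsilon(\rho)\,\varepsilon(\rho').$$
Lemma 4 now gives (3). This proves Theorem 1. ∎

*Remark.* Minimality was used only through $\|r\|_-\le C\varepsilon$. So (3) also holds for the traces of any measurable family of solutions $e_\rho(1+z)$ in $B$ with $\|z\|_+\le C\varepsilon(\rho)$. In particular, the proof gives the original formula of [2] for every conductivity whose Faddeev solutions exist, are unique and obey this bound on $B$.

## 3. Faddeev's equation

Let $\operatorname{Re}\rho=\tau\theta$ and $t=\theta\cdot x$. Convolution with Faddeev's kernel is the operator $G=e^{\tau t}F_\tau e^{-\tau t}$, where $F_\tau$ has symbol $(\tau^2-|k|^2+2i\tau\theta\cdot k)^{-1}$. We use the classical estimate [18]
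$$\|F_\tau\|_{L^2(\Omega)\to L^2(\Omega)}\le C/\tau,\qquad\tau\ge1.\tag{11}$$

At a transverse frequency of length $\mu$, residues show that the kernel of $G$ in $t$ is $(-e^{-\mu|t|}+\mathbf 1_{\mu<\tau}e^{\mu t})/2\mu$. Hence
$$G(x)=G_0(x)+c_n\int_0^\tau\!\!\int_{\omega\perp\theta,\,|\omega|=1}e^{\mu(\theta+i\omega)\cdot x}\mu^{n-3}\,d\omega\,d\mu,\tag{12}$$
where $G_0$ is the Newtonian kernel and $c_n>0$. So $G$ is real, depends smoothly on $(\tau,\theta)$, and is entire in $\tau$. It maps compactly supported $H^{-1}$ distributions to $H^1_{\rm loc}$.

Since $qv=\operatorname{div}(av)-a\cdot\nabla v+|a|^2v$, Rellich's theorem shows that $K=Gq$ is compact on $H^1(\Omega)$. By (7), $\Gamma\phi=(KP_q\phi)|_{\partial\Omega}$. This proves (i).

Also, $(I-K)v$ is harmonic in $\Omega$ exactly when $\Delta v=qv$. So, for harmonic $f\in H^1(\Omega)$,
$$(I-K)v=f\iff v=P_q\phi\ \text{ with }\ (I-\Gamma)\phi=f|_{\partial\Omega}.\tag{13}$$
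Thus $I-K$ and $I-\Gamma$ have isomorphic kernels, and (iv) holds whenever (iii) does.

**The error in [2].** The proof of (ii) rests on [2, Lemma 5.1]. It states, for $f\in C_c^\infty$ and $1<\lambda\le|\rho|/4R$, that
$$\int_B|\Delta_\rho^{-1}f|^2e^{\lambda t^2}\le\frac2{\lambda|\rho|^2}\int|f|^2e^{\lambda t^2}.$$
Take $\rho=\tau(\mathbf e_1+i\mathbf e_2)$, and take $f\ge0$ supported in $|x|<R/2$ with $f(0)>0$. The symbols $\tau/m_\rho$ are uniformly bounded in $L^{3/2}$ on unit cubes and tend to $1/(2ik_1-2k_2)$. So $\tau\Delta_\rho^{-1}f$ tends in distributions to $u$, the convolution of $f$ in $(x_1,x_2)$ with $1/(4\pi(x_1+ix_2))$.

The stated inequality would then give $\int_B|u|^2e^{\lambda x_1^2}\le e^{\lambda R^2/4}\|f\|^2$ for every $\lambda>1$. This forces $u=0$ in $B\cap\{x_1>R/2\}$. But $\operatorname{Re}u(\frac34R\mathbf e_1)>0$.

The faulty step is the density argument at the end of that lemma's proof. It applies a Carleman estimate for Schwartz functions to $e^{\lambda t^2/2}\Delta_\rho^{-1}f$, which grows at infinity.

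## 4. Proof of Theorem 2

Let $\Omega=B(0,3)$. Write $\sigma=e^{2\ell}$, and let $q_\ell$ be its potential. Call $\tau>0$ *exceptional* for $\ell$ if $I-K$ has a nontrivial kernel when $\theta=\mathbf e_1$.

We create an exceptional value by adding an oscillation of frequency $2\tau$ in a slab of thickness $\tau^{-1/2}$. We then make it stable and repeat in disjoint slabs.

### 4.1 A model equation

Use variables $(t,s,y)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$, with dual variables $(k_1,k_2,\eta)$. Let $U$ be the unit ball. For $1\le\tau\le\infty$, let $N_\tau$ be the multiplier with symbol
$$\nu_\tau=\frac{\mathbf 1_{k_2>-\tau}}{2ik_1-2k_2-|\eta|^2-(k_1^2+k_2^2)/\tau}.$$
Then $N=N_\infty$ inverts $L=2\partial_t+2i\partial_s+\Delta_y$.

**Lemma 5.** *As operators on $L^2(U)$, $N$ is compact and $\|N_\tau-N\|\to0$.*

*Proof.* Let $Q$ run over the unit lattice cubes. For $f\in L^2(U)$, Sobolev's inequality gives $\sum_Q\sup_Q|\widehat f|^2\le C\|\widehat f\|_{H^n}^2\le C\|f\|^2$. So a multiplier $\nu$ has norm at most $C\sup_Q\int_Q|\nu|$ on $L^2(U)$.

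As a function of $\eta_j$, the real part of the denominator of $\nu_\tau$ has the form $c-\eta_j^2$. Hence
$$|\nu_\tau|\le|k_1|^{-2/3}\,|\eta_j|^{-1/3}\,\big||\eta_j|-\sqrt{c_+}\big|^{-1/3}.$$
Integrating first in $\eta_j$, we see that $\|\nu_\tau\|_{L^{4/3}(Q)}\le C$, and that $\int_Q|\nu_\tau|\to0$ uniformly as $|k_1|+|\eta|\to\infty$. The same decay holds when $k_1,\eta$ are bounded and $|k_2|\to\infty$, because $|2k_2+k_2^2/\tau|\ge|k_2|$ for $k_2>-\tau$.

Since $\nu_\tau\to\nu_\infty$ almost everywhere, it follows that $\sup_Q\int_Q|\nu_\tau-\nu_\infty|\to0$. Truncating $\nu_\infty$ approximates $N$ in norm by operators with continuous kernels. ∎

Define the real-linear operator $A_bu=N(b\bar u)$ on $L^2(U)$.

**Lemma 6.** *There are $b_0,u_0\in L^\infty(U)$ with $u_0=A_{b_0}u_0$ and $u_0\ne0$ almost everywhere.*

*Proof.* For $f\in C_c^\infty(U)$, the function $g=Nf$ is smooth. For $s\ne0$, the kernel of $N$ is
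$$\mathcal N=\frac{(2\pi is)^{-(n-2)/2}e^{i|y|^2/2s}}{4\pi(t+is)},\qquad\text{and}\qquad\nabla_y\mathcal N=\frac{iy}{s}\,\mathcal N.$$
These $n-1$ functions are linearly independent on every open set. So at each point $x$, the map $f\mapsto(g,\nabla_yg)(x)\in\mathbb C^{n-1}$ is onto.

By compactness, a single finite-dimensional space $\mathcal F$ of functions $f$ achieves this for all $x$ near $\overline U$. The pairs $(x,f)$ with $(g,\nabla_yg)(x)=0$ then form a manifold of dimension
$$\dim_{\mathbb R}\mathcal F+n-(2n-2)<\dim_{\mathbb R}\mathcal F.$$
Its projection to $\mathcal F$ has measure zero. We may therefore choose $f$ with $(g,\nabla_yg)\ne0$ throughout $\overline U$. In particular, $g\neq0$ almost everywhere in $U$.

Put
$$\alpha=-\frac{f}{2(|g|^2+|\nabla_yg|^2)}\in C_c^\infty(U),\qquad u_0=g\,e^{\alpha\bar g}.$$
Then $u_0=g+\alpha|g|^2+g\bar g^2\cdot(\text{smooth})$, so
$$Lu_0=f+2\alpha|\nabla_yg|^2+O(|g|)=O(|g|)=O(|u_0|).$$
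Thus $b_0=Lu_0/\bar u_0$ is bounded. Since $u_0-g\in C_c^\infty(U)$, we have $NLu_0=u_0$. ∎

**Lemma 7.** *There are $\delta>0$ and a closed ball $\mathcal B$ in a finite-dimensional real affine subspace of $C_c^\infty(U)$ with the following property. If $(X_b)_{b\in\mathcal B}$ is a norm-continuous family of real-linear operators with $\|X_b\|\le\delta$, then some $I-A_b+X_b$ has a nontrivial kernel.*

*Proof.* The operator $S=I-A_{b_0}$ is Fredholm. So the space $\operatorname{ran}S+\{A_cu_0:c\in C_c^\infty(U)\}$ is closed. It contains $\operatorname{ran}N$, because the functions $c\bar u_0$ are dense in $L^2(U)$. Since $I=S+A_{b_0}$, it is all of $L^2(U)$.

Choose a finite-dimensional real space $\mathcal C\subset C_c^\infty(U)$ such that
$$\Phi(z,c)=Sz-A_cu_0$$
is an isomorphism from $(\ker S)^\perp\times\mathcal C$ onto $L^2(U)$. For a continuous family $X_c$, the equation $(S-A_c+X_c)(u_0+z)=0$ reads
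$$(z,c)=\Phi^{-1}\big(A_cz-X_c(u_0+z)\big).$$
Fix a small $r$ and suppose $\|X_c\|\le r^2$. On $\|z\|,\|c\|\le r$, the right side is $O(r^2)$ and is a contraction in $z$. Solve the first component for $z$ as a continuous function of $c$, and apply Brouwer's theorem to the second. The resulting $u_0+z$ is nonzero, because $z\perp u_0$.

Finally, approximate $b_0$ boundedly and almost everywhere by test functions. Since $N$ is compact, one of them, $b_1$, satisfies $\|A_{b_1}-A_{b_0}\|\le r^2/2$. Take $\mathcal B=b_1+\{c\in\mathcal C:\|c\|\le r\}$ and $\delta=r^2/2$. ∎

### 4.2 Creating an exceptional value

Write $x=(t,s,x'')$. Given $|x_0''|\le1$, put $y=\sqrt\tau(x''-x_0'')$ and $U_\tau=\{x:(t,s,y)\in U\}$.

**Lemma 8.** *There is a constant $M$ with the following property. For each real $\ell\in C_c^\infty(\Omega)$, each $x_0''$ and all sufficiently large $\tau$, there is a real $\psi\in C_c^\infty(U_\tau)$ with $\|\nabla\psi\|_\infty\le M$ such that $\tau$ is exceptional for $\ell+\psi$.*

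*Proof.* For $b\in\mathcal B$, put
$$\beta=2\operatorname{Re}\big(e^{2i\tau s}b(t,s,y)\big),\qquad\psi=-\beta/4\tau.$$
Everything below is uniform and continuous in $b$. We have $\|\nabla\psi\|_\infty\le M$, with $M$ depending only on $\mathcal B$. Also
$$q_{\ell+\psi}=\tau\beta+p,\qquad\|p\|_\infty\le C_\ell.$$

By (11), $(I-F_\tau p)^{-1}\tau F_\tau=\tau F_\tau+Z$ on real $L^2(\Omega)$, with $\|Z\|=O(1/\tau)$. It suffices to find a real $V\ne0$ in $L^2(U_\tau)$ with
$$V=(\tau F_\tau+Z)\beta V\quad\text{on }U_\tau.\tag{14}$$
Indeed, the right side then extends $V$ to a solution of $V=F_\tau q_{\ell+\psi}V$ in $\Omega$, and $e^{\tau t}V\in\ker(I-K)$.

Pass to the variables $(t,s,y)$, which preserves operator norms. For real $g$, splitting frequencies by the sign of $k_2$ gives
$$\tau F_\tau g=2\operatorname{Re}\big(e^{i\tau s}N_\tau(e^{-i\tau s}g)\big).$$
So (14) follows if some $u\ne0$ in $L^2(U)$ satisfies
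$$u=N_\tau(e^{-i\tau s}\beta V),\qquad\text{where }V=(I-Z\beta)^{-1}\,2\operatorname{Re}(e^{i\tau s}u).$$
By Lemma 5, this equation is $(I-A_b-J+o(1))u=0$. Here $o(1)$ is in operator norm, and
$$Ju=N\big(be^{2i\tau s}u+\bar be^{-2i\tau s}u+\bar be^{-4i\tau s}\bar u\big).$$

By Riemann–Lebesgue and the compactness of $N$, $J\to0$ strongly. Using compactness again, $\|JN\|\to0$. Hence $JA_b$ and $J^2$ tend to zero in norm, and $I+J$ is invertible. Multiplying by $I+J$ turns the equation into $(I-A_b+o(1))u=0$. Now apply Lemma 7. ∎

### 4.3 Making it stable

We use the standard Lyapunov–Schmidt (Grushin) reduction [17] on real $H^1(\Omega)$. Let $v_1,\dots,v_d$ be a basis of $\ker(I-K)$, and let $f_1,\dots,f_d$ be a basis of the kernel of its transpose. For $K'$ near $K$, there are operators $E,E_\pm$ and a $d\times d$ matrix $\mathcal M$, all analytic in $K'$, with these properties:

- At $K'=K$, we have $\mathcal M=0$, $E_+=(v_j)$ and $E_-=(f_i)$.
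- $E_+$ maps $\ker\mathcal M$ isomorphically onto $\ker(I-K')$, and $E_-^{\mathsf T}$ does the same for the transposes.
- The derivative of $\mathcal M$ in a direction $\dot K$ is $E_-\dot KE_+$.
- Where $\mathcal M$ is invertible,
$$(I-K')^{-1}=E-E_+\mathcal M^{-1}E_-.\tag{15}$$

Call an exceptional value *simple* if $d=1$ and $\partial_\tau\mathcal M=\langle f_1,\partial_\tau K\,v_1\rangle\ne0$.

By the Hölder and Sobolev inequalities, $q_\ell:H^1(\Omega)\to H^{-1}$ depends continuously on $\nabla\ell\in L^n$. So a simple exceptional value persists, and moves only slightly, when $\nabla\ell$ is perturbed slightly in $L^n$.

**Lemma 9.** *Let $\tau$ be exceptional for $\ell\in C_c^\infty(\Omega)$. Arbitrarily near $(\ell,\tau)$ in $C^1\times\mathbb R$, there is a pair $(\ell',\tau')$ with $\ell'\in C_c^\infty(\Omega)$ and $\tau'$ a simple exceptional value of $\ell'$.*

*Proof.* Write $q=q_\ell$. We have $v_j=Gqv_j$ and $f_i=qv_i^*$, where $v_i^*=G^{\mathsf T}f_i$. These formulas define smooth solutions $v_j,v_i^*$ of $\Delta v=qv$ on $\mathbb R^n$. By Riemann–Lebesgue, $e^{-\tau t}v_j$ and $e^{\tau t}v_i^*$ vanish at infinity. So does the matrix $Y=(v_i^*v_j/\sigma)$, where $\sigma=1$ outside $\Omega$.

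When $\ell$ varies in the direction $\psi\in C_c^\infty(\Omega)$, the derivative of $q_\ell$ is $\sigma^{-1}\operatorname{div}(\sigma\nabla\psi)$. The derivative of $\mathcal M$ is therefore
$$\mathcal M'(\psi)=\int Y\operatorname{div}(\sigma\nabla\psi).$$

We claim that the range of $\mathcal M'$ contains $Y(x)$ for every $x\in\mathbb R^n$. Suppose a linear functional $c$ annihilates that range. Then $\operatorname{div}(\sigma\nabla c(Y))=0$ in $\Omega$. Outside a slightly smaller ball, $\sigma=1$ and $Y$ is analytic, so this equation holds on all of $\mathbb R^n$. The maximum principle gives $c(Y)=0$, which proves the claim.

By unique continuation, each of the families $(v_j)$ and $(v_i^*)$ is linearly independent on $|x|>3$. By analyticity, there are points $x_1,\dots,x_d$ in that region at which both matrices $(v_j(x_l))$ and $(v_j^*(x_l))$ are invertible. Change bases so that both are the identity. By the claim, the range of $\mathcal M'$ then contains all diagonal matrices.

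So there are $\psi_1,\psi_2$ such that, at $\ell+\alpha\psi_1+\gamma\psi_2$,
$$\mathcal M=\operatorname{diag}(\alpha,\gamma,\dots,\gamma)+O(\alpha^2+\gamma^2).$$
Fix a small $\gamma>0$. For $|\alpha|\le\gamma$ the rank is at least $d-1$, and the determinant has opposite signs at $\alpha=\pm\gamma$. A small perturbation therefore reduces us to the case $d=1$.

When $d=1$, the same argument gives $\psi_1$ with $\partial_\alpha\mathcal M\neq0$. The nearby zeros of $\mathcal M$ then form an analytic graph $\alpha=\alpha(\tau')$. This function is not constant, because the exceptional values of a fixed smooth $\ell$ are isolated, by (11), (12) and the analytic Fredholm theorem. At a nearby point where its derivative is nonzero, we have $\partial_\tau\mathcal M\neq0$. ∎

### 4.4 Conclusion

Start with $\ell_0=0$ and $\delta_0=1$. To obtain $\ell_j$ from $\ell_{j-1}$, apply Lemma 8 with $|x_0''|=2^{-j}$ and $\tau>4^{j+2}$. Then apply Lemma 9, with a perturbation of $C^1$ norm at most $2^{-j}$. The slabs are disjoint, so $\|\nabla\ell_j\|_\infty\le M+1$.

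The function $\ell_j$ has a simple exceptional value larger than $j$. Choose $\delta_j>0$ so that the same holds for every Lipschitz $\ell$ with $\|\nabla(\ell-\ell_j)\|_{L^n}\le\delta_j$. Since $|U_\tau|\to0$, at each stage we may also require
$$\|\nabla(\ell_j-\ell_{j-1})\|_{L^n}\le2^{-j}\min_{i<j}\delta_i.$$
The limit $\ell$ is Lipschitz and has simple exceptional values $\tau_j>j$. By (13), $\sigma=e^{2\ell}$ satisfies (a).

For (b), let $v$ and $f$ span the two kernels at $\tau_j$. By (12),
$$0\ne\langle f,\partial_\tau K\,v\rangle=c_n\tau_j^{n-3}\int\langle f,e_\rho\rangle\langle qv,e_{-\rho}\rangle\,d\omega,\qquad\rho=\tau_j(\mathbf e_1+i\omega).$$
The product under the integral is analytic on the connected sphere $S^{n-2}$, so it is nonzero for almost every $\omega$. Fix one $\omega$ that works for all $j$, and let $\Pi=\operatorname{span}(\mathbf e_1,\omega)$.

By (7) and (13), the integrand in (b) is $\langle q(I-K)^{-1}e_\rho,e_{-\rho}\rangle$, with $\rho=\tau(\theta+i\vartheta)$. Reversing $\vartheta$ only conjugates it. So we may take $\vartheta$ continuous, with $\vartheta=\omega$ at $\theta=\mathbf e_1$.

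By (15) and the choice of $\omega$, the modulus of the integrand near $(\tau_j,\mathbf e_1)$ is at least
$$\frac{c}{|\mathcal M(\tau,\theta)|}-C,\qquad c>0.$$
For every $\theta$ near $\mathbf e_1$, the smooth function $\mathcal M(\cdot,\theta)$ has a simple zero near $\tau_j$. So the integral of the modulus in $\tau$ diverges for all $\theta$ in an arc. Tonelli's theorem gives (b). ∎

*Remark.* The gradient of this conductivity is discontinuous and is not small, so there is no conflict with [5, 8]. Part (a) does conflict with uniqueness of global complex geometrical optics solutions for all Lipschitz conductivities, the form in which [15, Theorem 1.1] is sometimes quoted. I have not examined that proof and do not use it.
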